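# The lattice of normal modal logics is rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lattice NExt **K** of normal unimodal logics has no automorphism other than the identity. This confirms a conjecture of Kracht (1999). We also show that the lattice of classical modal logics, and the lattices of normal logics with several modal operators, have infinite automorphism groups.

## 1. Introduction

Is a modal logic determined by its position among all modal logics? Following Kracht [7], call a normal modal logic *invariant* if every automorphism of NExt **K** fixes it. Kracht [6] conjectured that every logic is invariant.

**Previous results.** Kracht [6] showed that NExt **S4.3** has exactly two automorphisms and that NExt **K.alt**₁ has continuum many. He also showed that automorphisms of NExt **S4** fix every logic with the finite model property. For NExt **K** itself he proved in [7], among other things, that all extensions of **K.alt**₁, **S4.3** and **G.3** are invariant.

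Soncodi [8] showed that the larger lattice CExt **E** of classical modal logics is not rigid: its automorphism group contains $S_4$. He asked whether there are further automorphisms, and reported a computer search producing 31,104 candidates. For the lattice of all equational theories of a given signature, definability and automorphisms were studied by Ježek [4]. To our knowledge, Kracht's conjecture has remained open.

**Theorem A.** *Every automorphism of* NExt **K** *is the identity. Equivalently, the lattice of varieties of modal algebras is rigid.*

The theorem covers all normal logics, including those that are Kripke incomplete or not finitely axiomatizable. It depends both on normality and on there being only one operator.

**Theorem B.** *The automorphism group of* CExt **E** *contains an infinite elementary abelian 2-group. So does the automorphism group of the lattice of normal $n$-modal logics, for each finite $n\ge2$.*

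**Outline.** The proof of Theorem A has three steps.

1. An automorphism permutes the logics of finite rooted cycle-free frames. Counting arguments show that this permutation is trivial (§3).
2. Approximation by cycle-free frames shows that a class of *tame* axioms defines invariant logics. It follows that a general frame generated by sets of bounded height has an invariant logic (§4).
3. Given any axiom $\varphi$, we attach to a frame for $\varphi$ a marked copy of itself. Step 2 provides an invariant logic saying that $\varphi$ holds on the copy and that the copy projects to the original. Lattice operations then remove the copy (§5).

Some ingredients have precedents. The use of splittings to study automorphisms follows Kracht. The approximation in §4 is related to Fine's treatment of uniform formulas [3]. Proposition 4.4 extends a familiar maximality property of the logics of 0-generated algebras. The automorphisms in Theorem B come from invertible translations, as Soncodi's do.

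## 2. Preliminaries

See [2] for background. Until §6, *logic* means normal unimodal logic. The primitive connectives are $\bot,\neg,\vee,\Diamond$. We write $\oplus$ for the join of logics and for the addition of an axiom. Valuations in a general frame take admissible values. In a Kripke frame all sets are admissible.

If $xRy$, we say that $x$ *sees* $y$. The subframe generated by $x$, including $x$, is $\langle x\rangle$. The *height* of $x$ is the supremum of the lengths of the paths starting at $x$, so a dead end has height $0$. Put
$$\lambda_h=\Box^{h+1}\bot,\qquad \eta_h=\lambda_h\wedge\Diamond^h\top .$$
These formulas say "height at most $h$" and "height exactly $h$". The *chain of height $h$* has points $\gamma_0,\dots,\gamma_h$, and its only edges are $\gamma_{j+1}R\gamma_j$.

Let $\mathcal P$ be the set of finite rooted cycle-free frames, up to isomorphism. Loops count as cycles. Write $G\le F$ if $G$ is a p-morphic image of $\langle x\rangle$ for some $x\in F$. Note that $G<F$ implies $|G|<|F|$.

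We use four standard facts.

- **(F1)** Every consistent logic is the logic of a general frame. Every formula outside **K** is refuted at the root of some $F\in\mathcal P$.
- **(F2)** Finitely generated algebras for $\mathbf K\oplus\lambda_h$ are finite. Hence every extension of $\mathbf K\oplus\lambda_h$ is the logic of a subset of $\mathcal P$.
- **(F3)** For $F,G\in\mathcal P$, we have $\operatorname{Log}F\subseteq\operatorname{Log}G$ iff $G\le F$. This follows from Jónsson's lemma [5].
- **(F4)** The logics that split NExt **K**, that is, its completely meet-prime elements, are exactly the logics $\operatorname{Log}F$ with $F\in\mathcal P$. This is Blok's theorem [1]; see [2, §10.5].

Lattice automorphisms preserve all meets and joins. Thus arbitrary intersections and joins of invariant logics are invariant.

## 3. Cycle-free frames are fixed

By (F3) and (F4), every automorphism of NExt **K** induces an automorphism of the poset $\mathcal P$. In this section $\alpha$ is any automorphism of $\mathcal P$, and all frames are finite and cycle-free.

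### 3.1 Types and sizes

Define the *type* of a point recursively by
$$\operatorname{tp}(x)=\{\operatorname{tp}(y):xRy\}.$$
This is a hereditarily finite set whose rank is the height of $x$. Types are preserved by p-morphisms. The type $\operatorname{tp}(F)$ of a rooted frame is the type of its root. The types $\varnothing,\{\varnothing\},\{\{\varnothing\}\},\dots$ are the *chain types*.

For hereditarily finite sets, write $x\prec z$ if $x$ belongs to the transitive closure $\operatorname{TC}(z)$. Let $[z]$ be the frame on $\{z\}\cup\operatorname{TC}(z)$ in which each set sees its elements. The map $\operatorname{tp}$ is a p-morphism of $F$ onto $[\operatorname{tp}F]$. Call $F$ *extensional* if this map is injective.

We have $[x]\le F$ iff the type $x$ occurs in $F$, iff $x\preceq\operatorname{tp}F$. An extensional frame has no proper p-morphic images, so every frame below it is extensional.

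Suppose $F$ is not extensional. Choose two distinct points of the same type and of least possible height. They have the same successors, and identifying them is a p-morphism. Thus:

> (∗) If $F$ is not extensional, there is $F_1<F$ with $\operatorname{tp}F_1=\operatorname{tp}F$ and $|F_1|=|F|-1$.

**Lemma 3.1.** *$F$ is extensional iff $\alpha F$ is extensional.*

*Proof.* Call $E$ a *child* of $F$ if $\{G:G<E\}=\{G:G\le F\}$. A frame is a child of at most one frame. Let $n_k(F)$ be the number of descendants of $F$ in the $k$-th generation. Then $n_k(\alpha F)=n_k(F)$.

Let $F$ be extensional. Add a new root that sees the old root and an arbitrary set of other points. This produces $2^{|F|-1}$ pairwise nonisomorphic extensional children. Iterating gives
$$n_k(F)\ge 2^{k(k-1)/2}\quad\text{for all }k.$$

Now let $F$ be nonextensional, of height $h$, and let $E$ be a child of $F$. Then $E$ is nonextensional. Take $E_1<E$ as in (∗). Since $E_1\le F<E$ and $|E_1|=|E|-1$, we have $E_1\cong F$. So every descendant in the $k$-th generation has height $h$ and has $m=|F|+k$ points.

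If such a frame has $m_j$ points of height $j$, the number of possible edges is at most
$$\sum_{i<j}m_im_j\le \frac{h}{h+1}\cdot\frac{m^2}{2}.$$
There are at most $m^{h+1}$ choices of $(m_0,\dots,m_h)$. Therefore
$$\log_2 n_k(F)\le \frac{h}{h+1}\cdot\frac{k^2}{2}+O(k),$$
and $n_k(F)<2^{k(k-1)/2}$ for large $k$. So the numbers $n_k$ distinguish the two cases. ∎

We may therefore define $z^\alpha$ by $\alpha[z]=[z^\alpha]$. The map $z\mapsto z^\alpha$ is an automorphism of the order $\prec$. Since $[\operatorname{tp}F]$ is the greatest extensional frame below $F$,
$$\operatorname{tp}(\alpha F)=(\operatorname{tp}F)^\alpha .$$
In particular, $z$ occurs in $F$ iff $z^\alpha$ occurs in $\alpha F$. For such $z$, let $s(F,z)$ be the maximum of $|\langle x\rangle|$ over the points $x\in F$ of type $z$.

**Lemma 3.2.**

(a) $|\alpha F|=|F|$.

(b) $s(\alpha F,z^\alpha)=s(F,z)$.

(c) *If $x$ is the only point of type $z$ in $F$, and $x'$ is the only point of type $z^\alpha$ in $\alpha F$, then $\alpha\langle x\rangle\cong\langle x'\rangle$.*

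*Proof.* The number of extensional frames below $F$ is $|[\operatorname{tp}F]|$. By (∗), a longest strictly increasing sequence in $\mathcal P$ from $[\operatorname{tp}F]$ to $F$ has $|F|-|[\operatorname{tp}F]|$ steps. Both numbers are preserved by $\alpha$, which proves (a).

The map $\alpha$ sends $\{G\le F:\operatorname{tp}G=z\}$ onto $\{G\le\alpha F:\operatorname{tp}G=z^\alpha\}$. Comparing the largest sizes in these sets gives (b). Comparing their greatest elements gives (c). ∎

**Lemma 3.3.** *If the elements of $z$ are pairwise $\prec$-incomparable, then $z^\alpha=\{x^\alpha:x\in z\}$. In particular, all chain types are fixed.*

*Proof.* For any $w$, let $N(w)$ be the number of frames in $\mathcal P$ of type $w$ with $|[w]|+1$ points. By Lemma 3.2, $N(w^\alpha)=N(w)$.

In such a frame exactly one type $x\prec w$ occurs twice, and its two occurrences have the same successors. Let $d_w(x)$ be the number of predecessors of $x$ in $[w]$. Each predecessor sees the first copy, the second copy, or both. Two of these $3^{d_w(x)}$ assignments leave a copy unreachable. The only possible nontrivial isomorphism between the resulting frames interchanges the copies, and it fixes exactly one assignment. Hence
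$$N(w)=\sum_{x\prec w}\frac{3^{d_w(x)}-1}{2}.$$

Consider all sets $w$ with a given transitive closure $T$. The set $\operatorname{Max}T$ of $\prec$-maximal elements of $T$ is one of them, and it is contained in all the others. By the formula, it is the unique one that minimizes $N$.

The hypothesis says that $z=\operatorname{Max}\operatorname{TC}(z)$. Since $\alpha$ preserves $\prec$ and $N$, we obtain $z^\alpha=\operatorname{Max}\operatorname{TC}(z^\alpha)=\{x^\alpha:x\in z\}$. ∎

### 3.2 Labelling the points

Let $F\in\mathcal P$ have height $h$, and suppose $\operatorname{tp}F$ is not a chain type. Let $\bar v=(v_0,\dots,v_n)$ list all points of $F$, possibly with repetitions, with the root occurring only as $v_0$. Put $\ell_0=v_0$.

Form the frame $E(F,\bar v)$ by adding to $F$:

- a disjoint chain $C=\{\gamma_0,\dots,\gamma_{h+n+1}\}$;
- a point $b$ that sees all points of $(F\setminus\{v_0\})\cup C$;
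- for $1\le i\le n$, a point $\ell_i$ that sees $v_i$ and $\gamma_{h+i}$;
- for each nonempty $J\subseteq\{0,\dots,n\}$, a point $u_J$ that sees the $\ell_i$ with $i\in J$;
- a new root that sees all other points.

Thus $F\cap\langle\ell_i\rangle=\langle v_i\rangle$ for $0\le i\le n$.

**Lemma 3.4.** *Let $E=E(F,\bar v)$. For each $i$, the frame $\alpha E$ has exactly one point $\ell_i'$ of type $\operatorname{tp}(\ell_i)^\alpha$. The frame $F'=\langle\ell_0'\rangle$ is isomorphic to $\alpha F$. There is a bijection $\beta:F\to F'$ that preserves and reflects reachability and satisfies*
$$\langle\beta v_i\rangle=F'\cap\langle\ell_i'\rangle\qquad(0\le i\le n).$$

*Proof.* Put $D=\langle b\rangle$. We first check that the points outside $D$ have pairwise distinct types, none of which occurs in $D$.

The $\ell_i$ have distinct heights. These are greater than all heights in $F\setminus\{v_0\}$ and less than the height of $b$. No $\ell_i$ has a chain type: this is assumed for $\ell_0$, and the others have successors of two different heights. So the assertion holds for the $\ell_i$. The $u_J$ then have distinct types. Each $u_J$ has a successor whose type does not occur in $D$, unlike the $\ell_i$ and the points of $D$. Finally, the root is the only point of its height.

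By Lemma 3.2(b), choose $b'\in\alpha E$ of type $\operatorname{tp}(b)^\alpha$ with $|\langle b'\rangle|=|D|$. The $|E|-|D|$ types $\operatorname{tp}(x)^\alpha$ with $x\notin D$ occur in $\alpha E$ but not in $\langle b'\rangle$. Since $|\alpha E|=|E|$, each occurs exactly once. This defines the points $\ell_i'$, and likewise points $u_J'$. Lemma 3.2(c) gives $F'\cong\alpha F$.

All successors of the $\ell_i$ lie in $D$, so the types of the $\ell_i$ are pairwise $\prec$-incomparable. By Lemma 3.3, $u_J'$ sees exactly the $\ell_i'$ with $i\in J$. By Lemma 3.2(b), $|\langle u_J'\rangle|=|\langle u_J\rangle|$. Therefore
$$\Big|\bigcup_{i\in J}\langle\ell_i'\rangle\Big|=\Big|\bigcup_{i\in J}\langle\ell_i\rangle\Big|\qquad\text{for all nonempty }J.$$
By inclusion–exclusion, corresponding cells of the Venn diagrams of these two families have equal sizes. Hence there is a bijection $\beta:F\to F'$ with
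$$\beta(\langle v_i\rangle)=F'\cap\langle\ell_i'\rangle\qquad\text{for all }i.$$

The right-hand side is a generated subframe, so $\langle\beta v\rangle\subseteq\beta(\langle v\rangle)$ for every $v\in F$. Writing $r(F)=\sum_{v\in F}|\langle v\rangle|$, we obtain $r(\alpha F)\le r(F)$.

The type of $\alpha F$ is not a chain type, so the same argument applies to $\alpha^{-1}$ and $\alpha F$. It gives the reverse inequality. Thus $\langle\beta v\rangle=\beta(\langle v\rangle)$ for all $v$. ∎

**Theorem 3.5.** *The poset $\mathcal P$ is rigid.*

*Proof.* First suppose that $\operatorname{tp}F$ is not a chain type. Let $f:T\to F$ be the unravelling of $F$ into a finite tree. List the nodes of $T$ as $t_0,\dots,t_n$, with $t_0$ the root, and put $v_i=f(t_i)$. Apply Lemma 3.4 to $E_T=E(T,\bar t)$ and $E_F=E(F,\bar v)$, obtaining
$$\beta_T:T\to T',\qquad \beta_F:F\to F'.$$
These maps preserve height, since height is determined by reachability.

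Extending $f$ by the identity gives a p-morphism of $E_T$ onto $E_F$. Hence $\alpha E_F\le\alpha E_T$, and these two frames have the same type. So there is a surjective p-morphism $g:\alpha E_T\to\alpha E_F$. Since $g$ preserves types, it sends each $\ell_i'$ to the point with the same name. It follows that
$$g(\beta_Tt_i)\in F'\cap\langle\ell_i'\rangle=\langle\beta_Fv_i\rangle .$$
The points $g(\beta_Tt_i)$ and $\beta_Fv_i$ have equal heights, so they coincide. Thus $g\beta_T=\beta_Ff$.

Every edge of $F$ is the image of an edge of $T$. An edge of the tree $T$ is a covering pair of its reachability order. Its image under $\beta_T$ is again a covering pair, and is therefore an edge of $T'$. Applying $g$, we see that $\beta_F$ sends edges to edges.

So $\alpha F$ has at least as many edges as $F$. The same argument for $\alpha^{-1}$ and $\alpha F$ gives equality. Hence $\beta_F$ is an isomorphism.

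Now suppose that $F$ has a chain type, and let $v$ be its root. Form $F^+$ by adding a point $w$ that sees $v$ and a new root that sees $w$ and $v$. The first case gives $\alpha F^+\cong F^+$. The type of $v$ is fixed and occurs only once in $F^+$. Lemma 3.2(c) gives $\alpha F\cong F$. ∎

**Corollary 3.6.** *The logic of any class of finite cycle-free frames is invariant.*

*Proof.* It is an intersection of logics $\operatorname{Log}F$ with $F\in\mathcal P$. ∎

## 4. Tame formulas

From now on $\alpha$ denotes an automorphism of NExt **K**. Call a formula $\psi$ *invariant* if $\mathbf K\oplus\psi$ is invariant. Equivalently, $\psi\in L\iff\psi\in\alpha L$ for all $L$ and all $\alpha$.

**Lemma 4.1.** *Every formula $\lambda_h\to\psi$ is invariant.*

*Proof.* The formula $\lambda_h$ has no variables, and $\lambda_h\to\Box\lambda_h\in\mathbf K$. Hence $(\lambda_h\to\psi)\in L$ iff $\psi\in L\oplus\lambda_h$. By (F2) and Corollary 3.6, both $\mathbf K\oplus\lambda_h$ and $L\oplus\lambda_h$ are invariant. Therefore
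$$(\alpha L)\oplus\lambda_h=\alpha(L\oplus\lambda_h)=L\oplus\lambda_h,$$
and the claim follows. ∎

The next lemma approximates any general frame by a finite cycle-free frame. Points of large height are spread over layers, while points of small height are shared by all layers.

**Lemma 4.2.** *Let $Y$ be a general frame, $\mathcal S$ a finite family of admissible sets, $h\ge0$ and $N\ge1$. Let $Y_h$ be the set of points of height at most $h$. There are a finite cycle-free frame $G$ and maps $g_0,\dots,g_N:Y\to G$ with the following properties.*

(a) *The fibres of each $g_j$ are admissible. For each $S\in\mathcal S$ there is $S^G\subseteq G$ such that $g_j^{-1}(S^G)=S$ for all $j$.*

(b) *For $j<N$, the successors of $g_{j+1}(y)$ are exactly the points $g_j(z)$ with $yRz$.*

(c) *The maps $g_j$ agree on $Y_h$. The set $g_0(Y_h)$ is a generated subframe of $G$, possibly empty, that validates $\operatorname{Log}Y$.*

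(d) *The height of $g_j(y)$ is at most $h+j+1$. It is at most $h$ iff $y\in Y_h$.*

(e) *The points outside the ranges of the $g_j$ form a generated subframe, which is a chain of height $h$.*

*Proof.* Let $A$ be the modal algebra generated by $\mathcal S$. It contains $Y_h$. By (F2), only finitely many members of $A$ are contained in $Y_h$. Let $B_0$ be the Boolean algebra generated by these members and $\mathcal S$. Let $B_{j+1}$ be the Boolean algebra generated by $B_j\cup\{\Diamond a:a\in B_j\}$.

All $B_j$ are finite and contained in $A$. They have the same atoms inside $Y_h$, which we call *low* atoms. Their other atoms are disjoint from $Y_h$.

The points of $G$ are:

- the low atoms;
- the pairs $(a,j)$, where $0\le j\le N$ and $a$ is an atom of $B_j$ that is not low;
- the points of a new chain of height $h$.

If $a$ is the atom of $B_j$ containing $y$, let $g_j(y)=a$ when $a$ is low, and $g_j(y)=(a,j)$ otherwise. Besides the edges of the chain, put an edge from each $(a,0)$ to the root of the chain, and an edge from $g_{j+1}(y)$ to $g_j(z)$ whenever $yRz$ and $j<N$.

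Properties (a) and (e) are immediate.

For (b), any edge leaving $g_{j+1}(y)$ goes from some $g_{k+1}(y_1)=g_{j+1}(y)$ to some $g_k(z_1)$ with $y_1Rz_1$. If $y\notin Y_h$, then $k=j$. If $y\in Y_h$, then $y_1,z_1\in Y_h$, and we may take $k=j$. Let $a$ be the atom of $B_j$ containing $z_1$. The set $\Diamond a\in B_{j+1}$ contains $y_1$, so it contains $y$. Thus $y$ has a successor $z$ with $g_j(z)=g_j(z_1)$.

By (b), the common restriction of the $g_j$ to $Y_h$ is a p-morphism with admissible fibres. This gives (c), and shows that heights of points of $Y_h$ are preserved.

The upper bound in (d) follows by induction on $j$. In particular $G$ is cycle-free. It remains to show that $g_j(y)$ has height greater than $h$ when $y\notin Y_h$. For $j=0$, it sees the root of the chain. For the induction step, choose a successor $z$ of $y$ of height at least $h$. Then $g_j(z)$ has height at least $h$, and $g_{j+1}(y)$ sees it. ∎

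Suppose a valuation $\nu$ gives the variables of $\psi$ values in $\mathcal S$, and put $\nu^G(p)=\nu(p)^G$. By (a), (b) and induction, if the modal depth of $\psi$ is at most $j\le N$, then
$$Y,\nu,y\models\psi\iff G,\nu^G,g_j(y)\models\psi. \tag{1}$$

The *depth* of an occurrence in a formula is the number of modal operators in whose scope it lies. Call a formula *tame* if, for some $h$, each of its variables $p$ satisfies one of two conditions:

- $p$ is *guarded*: it occurs only in subformulas $p\wedge\lambda_h$;
- all occurrences of $p$ have the same depth.

**Proposition 4.3.** *Every tame formula is invariant.*

*Proof.* Let $\tau$ be tame with respect to $h$, and let $n$ be its modal depth. Let $L$ be the logic of all finite cycle-free frames validating $\tau\vee\lambda_{h+n}$. We show that $L\subseteq\mathbf K\oplus\tau$. It will follow that
$$\mathbf K\oplus\tau=L\oplus(\lambda_{h+n}\to\tau),$$
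which is invariant by Corollary 3.6 and Lemma 4.1.

Let $\psi\notin\mathbf K\oplus\tau$. Choose a general frame $Y$ validating $\tau$ and a valuation refuting $\psi$ in $Y$. Apply Lemma 4.2, with $\mathcal S$ the values of the variables of $\psi$ and $N$ at least the modal depth of $\psi$. By (1), $G$ refutes $\psi$. It remains to prove that $G$ validates $\tau\vee\lambda_{h+n}$.

The chain points and the points $g_j(y)$ with $j<n$ satisfy $\lambda_{h+n}$. So fix $j$ with $n\le j\le N$, and a valuation $\omega$ on $G$. Define an admissible valuation $\nu$ on $Y$ as follows. If $p$ is guarded, put $\nu(p)=g_0^{-1}(\omega(p))$. Otherwise $p$ occurs at a single depth $d$, and we put $\nu(p)=g_{j-d}^{-1}(\omega(p))$.

Treat the subformulas $p\wedge\lambda_h$ with $p$ guarded as atoms. We claim that for every subformula $\sigma$ occurring in $\tau$ at depth $d$, and every $y\in Y$,
$$Y,\nu,y\models\sigma\iff G,\omega,g_{j-d}(y)\models\sigma .$$
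For guarded atoms this follows from (c) and (d). For the other variables it holds by definition. The Boolean steps are trivial, and the $\Diamond$ step follows from (b).

Taking $\sigma=\tau$ shows that $\tau$ is true at every $g_j(y)$. ∎

**Proposition 4.4.** *Let $Z$ be a general frame. Suppose that, for some $k$, its modal algebra is generated by sets of points of height at most $k$. Then $\operatorname{Log}Z$ is invariant.*

*Proof.* Put $L=\operatorname{Log}Z$, and let $\psi\notin L$. Express the values of a refuting valuation as terms in the generators. This gives a substitution instance $\psi'\notin L$ of $\psi$ in which variables occur only in the form $q\wedge\lambda_k$.

The formula $\psi'$ is tame. So $\psi'\notin\alpha L$, and hence $\psi\notin\alpha L$. Thus $\alpha L\subseteq L$ for every $\alpha$. Applying this also to $\alpha^{-1}$ gives equality. ∎

## 5. Proof of Theorem A

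Every logic is a join of logics $\mathbf K\oplus\varphi$. It therefore suffices to show that every formula $\varphi(p_1,\dots,p_r)$ is invariant. We may assume that $\mathbf K\oplus\varphi$ is neither **K** nor the inconsistent logic.

By (F1), choose a general frame $Y$ with $\operatorname{Log}Y=\mathbf K\oplus\varphi$, and choose $F\in\mathcal P$ refuting $\varphi$ at its root. We shall use $F$ to build markers that cannot be confused with any part of $Y$.

### 5.1 Markers

Let $e$ be the height of $F$, and put $h=e+5$. For $i\in\{1,2,3\}$, form $M_i$ from the disjoint union of $F$ and a chain of height $e+4$, by adding a root that sees $\gamma_{e+i}$, $\gamma_{e+4}$ and the root of $F$. The root of $M_i$ satisfies
$$t_i=\eta_h\wedge\Diamond\eta_{e+i}\wedge\bigwedge_{j\in\{1,2,3\}\setminus\{i\}}\neg\Diamond\eta_{e+j}.$$
The formulas $t_1,t_2,t_3$ have no variables, are pairwise incompatible, and are false throughout every chain. Put
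$$\kappa_i=\Diamond t_i\wedge\neg(\Diamond t_1\wedge\Diamond t_2\wedge\Diamond t_3),\qquad \chi_i=\kappa_i\vee\lambda_h\vee\varphi .$$

**Proposition 5.1.** *For each $i\in\{1,2,3\}$ there is an invariant logic $J_i$ with $\chi_i\in J_i\subseteq\mathbf K\oplus\varphi$.*

This proposition implies Theorem A. Indeed, $\kappa_1\wedge\kappa_2\wedge\kappa_3$ is contradictory, so $\chi_1\wedge\chi_2\wedge\chi_3$ implies $\lambda_h\vee\varphi$. Hence
$$\mathbf K\oplus\varphi=J_1\oplus J_2\oplus J_3\oplus(\lambda_h\to\varphi),$$
which is invariant by Lemma 4.1.

To prove the proposition, fix $i$. Write $M=M_i$, and let $m$ be its root. With fresh variables $q_1,\dots,q_r$, put
$$\mu=t_i\wedge\Diamond\neg\varphi(q_1\wedge\lambda_h,\dots,q_r\wedge\lambda_h),\qquad \theta=\Diamond\mu .$$
Some valuation on $M$ makes $\mu$ true at $m$. On the other hand:

> (†) The formula $\mu$ can be true only at points of height exactly $h$. It is false throughout any generated subframe that is a chain or that validates $\varphi$.

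Abbreviate
$$\pi\psi=\Diamond(\neg\theta\wedge\neg\mu\wedge\psi).$$
For a formula $\psi(p_1,\dots,p_r)$, define its relativization $\psi^\theta$ by leaving variables and Boolean connectives unchanged and putting $(\Diamond\psi)^\theta=\Diamond(\theta\wedge\psi^\theta)$.

Consider the following five formulas, where $p$ is a variable different from the $q_k$.

- **(A1)** $\theta\to\varphi^\theta$
- **(A2)** $\theta\to(\pi\neg p\leftrightarrow\neg\pi p)$
- **(A3)** $\theta\to(\pi\Diamond p\leftrightarrow\Diamond(\theta\wedge\pi p))$
- **(A4)** $\Diamond\theta\to\theta$
- **(A5)** $\theta\to\kappa_i$

The formulas (A2)–(A5) are tame. The $q_k$ are guarded, and $p$ occurs only at depth 1 in (A2) and only at depth 2 in (A3).

### 5.2 The marked copy

Let $X=\{y':y\in Y\}$ be a copy of the general frame $Y$. Form $Z$ from the disjoint union $X\sqcup Y\sqcup M$ by letting each $y'$ also see $y$ and $m$. A subset of $Z$ is admissible if its intersections with $X$ and $Y$ are admissible. These sets are closed under the modal operations, so $Z$ is a general frame.

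**Lemma 5.2.** *$Z$ validates* (A1)–(A5). *Some valuation of the $q_k$ makes $\theta$ true exactly on $X$.*

*Proof.* Both $Y$ and $M$ are generated subframes of $Z$. Points of $X$ have height greater than $h$, and points of $M\setminus\{m\}$ have height less than $h$. By (†), $\mu$ can be true only at $m$.

If $\mu$ is false at $m$, then $\theta$ is false everywhere and all five formulas hold.

Suppose $\mu$ is true at $m$, as it is under some valuation. Then $\theta$ defines $X$, and $\pi\psi$ holds at $y'$ iff $\psi$ holds at $y$. This gives (A2) and (A3). Formula (A1) holds because $X$ is a copy of $Y$. Formula (A4) holds because only points of $X$ see points of $X$.

Finally, $y'$ sees $m$, which satisfies $t_i$. It has at most two successors of height $h$, namely $m$ and possibly $y$. Since $t_1,t_2,t_3$ are pairwise incompatible, (A5) holds. ∎

The formula (A1) need not be tame. We handle it with Proposition 4.4.

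**Lemma 5.3.** *There is an invariant logic $W\subseteq\operatorname{Log}Z$ containing* (A1)–(A5).

*Proof.* For each $\psi\notin\operatorname{Log}Z$, we construct a general frame $Z_\psi$ that refutes $\psi$, validates (A1), and has an invariant logic. The intersection of these logics is then invariant, contains (A1), and is contained in $\operatorname{Log}Z$. Adding (A2)–(A5) gives $W$, by Proposition 4.3 and Lemma 5.2.

Let $\nu$ refute $\psi$ in $Z$. Let $\mathcal S$ consist of the sets
$$\nu(p)\cap Y\qquad\text{and}\qquad\{y\in Y:y'\in\nu(p)\},$$
for all variables $p$ of $\psi$. Apply Lemma 4.2 to $Y$, $\mathcal S$, $h$, and some $N\ge1$ at least the modal depth of $\psi$.

Form $Z_\psi$ from $X\sqcup G\sqcup M$ by letting each $y'$ also see $g_N(y)$ and $m$. Its admissible sets are the members of the modal algebra generated by all subsets of $G\cup M$.

*The logic of $Z_\psi$ is invariant.* The set $G\cup M$ is a finite cycle-free generated subframe, so its points have bounded height. Proposition 4.4 applies.

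*$Z_\psi$ validates* (A1). The subsets of $Z_\psi$ that meet $X$ in a copy of an admissible subset of $Y$ form a modal algebra, because the fibres of $g_N$ are admissible. This algebra contains the generators, so it contains every admissible set of $Z_\psi$.

By Lemma 4.2(c)–(e), a point of $G$ of height $h$ lies in a generated subframe that is a chain or validates $\varphi$. So, by (†), $\mu$ can again be true only at $m$, and $\theta$ defines either $X$ or the empty set. Since $Y$ validates $\varphi$, (A1) follows.

*$Z_\psi$ refutes $\psi$.* For the variables $p$ of $\psi$, put
$$\nu^*(p)=\big(\nu(p)\cap(X\cup M)\big)\cup(\nu(p)\cap Y)^G .$$
The set $X$ is admissible, being the complement of $G\cup M$. For $S\in\mathcal S$, the copy of $S$ in $X$ equals $X\cap\Diamond S^G$. Thus $\nu^*$ is admissible.

Compare $(Z,\nu)$ and $(Z_\psi,\nu^*)$ on formulas in these variables of modal depth at most $N$. They agree at each point of $M$. By (1), each $y\in Y$ agrees with $g_N(y)$. By induction on formulas, they then agree at each $y'\in X$. Hence $\nu^*$ refutes $\psi$. ∎

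### 5.3 Transferring $\varphi$ along the projection

**Lemma 5.4.** $(\mathbf K\oplus\chi_i)\cap(\mathbf K\oplus\neg\theta)\subseteq W$.

*Proof.* We reason in $W$. First, for every formula $\psi(p_1,\dots,p_r)$,
$$\theta\to\big(\pi\psi\leftrightarrow\psi^\theta(\pi p_1,\dots,\pi p_r)\big). \tag{2}$$
Here the substitution leaves the $q_k$ unchanged. We prove (2) by induction on $\psi$. Variables are immediate. The operator $\pi$ preserves $\bot$ and $\vee$ already in **K**. Negation is handled by (A2). For $\Diamond\psi$, the induction hypothesis yields
$$\Diamond(\theta\wedge\pi\psi)\leftrightarrow\Diamond\big(\theta\wedge\psi^\theta(\pi p_1,\dots,\pi p_r)\big),$$
and (A3) completes the step.

By (2) and a substitution instance of (A1), we have $\theta\to\pi\varphi$. By (A2), we have $\theta\to\neg\pi\neg\varphi$.

Whenever $\theta\to\neg\pi\sigma$ is provable, so is $\neg\Diamond(\theta\wedge\pi\sigma)$, and hence, by (A3), so is $\theta\to\neg\pi\Diamond\sigma$. Thus $\theta\to\neg\pi\Diamond^n\neg\varphi$ is provable for every $n$. Unfolding $\pi$, this says
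$$\theta\to\Box(\theta\vee\mu\vee\Box^n\varphi). \tag{3}$$

Next we prove $\theta\to\Box^n\chi_i$ by induction on $n$. The case $n=0$ follows from (A5). For the step, each of the three disjuncts in (3) implies $\Box^n\chi_i$. For $\theta$ this is the induction hypothesis. The formula $\mu$ implies $\lambda_h$, and hence $\Box^n\lambda_h$. For $\Box^n\varphi$ it is immediate. So (3) gives $\theta\to\Box^{n+1}\chi_i$.

By (A4), we have $\Diamond^k\theta\to\theta$ for every $k$. Consequently
$$\Box^k\neg\theta\vee\Box^n\chi_i\in W\qquad\text{for all }k,n. \tag{4}$$

Now let $\psi$ belong to both $\mathbf K\oplus\neg\theta$ and $\mathbf K\oplus\chi_i$. Then **K** proves $A\to\psi$ and $B\to\psi$, where $A$ is a finite conjunction of substitution instances of formulas $\Box^k\neg\theta$, and $B$ is one of instances of formulas $\Box^n\chi_i$. The formulas $\theta$ and $\chi_i$ have no variables in common. By distributivity, $A\vee B$ is therefore equivalent to a conjunction of substitution instances of (4). Hence $\psi\in W$. ∎

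### 5.4 Removing the copy

*Proof of Proposition 5.1.* Define
$$J_i=\bigoplus\{L: L\cap(\mathbf K\oplus\neg\theta)\subseteq W\}.$$
The logic $W$ is invariant. So is $\mathbf K\oplus\neg\theta$, because $\neg\theta$ is tame. Every automorphism therefore permutes the displayed family, and $J_i$ is invariant. By Lemma 5.4, $\chi_i\in J_i$.

Let $L$ belong to the family, and let $\psi\in L$. Renaming variables, assume that no $q_k$ occurs in $\psi$. Then
$$\neg\theta\vee\Box\psi\in L\cap(\mathbf K\oplus\neg\theta)\subseteq W\subseteq\operatorname{Log}Z .$$
Take any valuation of the variables of $\psi$ in $Y$. Regard it as a valuation in $Z$, and interpret the $q_k$ so that $\theta$ defines $X$. Then $\Box\psi$ holds at every $y'$, so $\psi$ holds at every $y\in Y$.

Thus $\psi\in\operatorname{Log}Y=\mathbf K\oplus\varphi$. This proves $J_i\subseteq\mathbf K\oplus\varphi$. ∎

The proof of Theorem A is complete.

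## 6. Proof of Theorem B

Let $\Gamma$ be the group of finite subsets of $\mathbb N$ under symmetric difference. Suppose that $\Gamma$ acts on a variety of algebras, each $S\in\Gamma$ replacing the modal operations by fixed term operations. Translating equations shows that each $S$ sends subvarieties to subvarieties. So $\Gamma$ acts by automorphisms on the corresponding lattice of logics. In each of our two cases we give an action that is faithful on this lattice.

**Classical logics.** The lattice CExt **E** is dual to the lattice of varieties of algebras $(B,f)$, where $B$ is a Boolean algebra and $f:B\to B$ is arbitrary. Write $+$ for symmetric difference in $B$, and define the terms
$$a(x)=(x\wedge f(1))\vee(\neg x\wedge f(0)),\qquad u(x)=f(x)+a(x),$$
$$s(x)=u(x)\vee u(\neg x),\qquad c_k=s^k(f(0)),\qquad c_S=\sum_{k\in S}c_k .$$
Put
$$u_S(x)=(c_S\wedge u(\neg x))\vee(\neg c_S\wedge u(x)),\qquad f_S(x)=a(x)+u_S(x).$$

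Since $u(0)=u(1)=0$, the operations $f_S$ and $f$ agree at $0$ and $1$. Passing from $f$ to $f_S$ therefore leaves $a$ unchanged and replaces $u$ by $u_S$. It also leaves $s$, and hence every $c_k$, unchanged. It follows that $(f_S)_T=f_{S\triangle T}$, so we have an action of $\Gamma$.

Let $S\neq\varnothing$, and choose $n\ge\max(3,\max S)$. Let $B$ be the power set of $\{0,\dots,n\}$. Put $u(\{k\})=\{k+1\}$ for $k<n$, put $u(\{0,1\})=\{0,\dots,n\}$, and let $u$ be empty at all other arguments. Define $f(x)=(\neg x\wedge\{0\})+u(x)$. This is consistent with the notation above, and $c_k=\{k\}$ for $k\le n$.

Both $(B,f)$ and $(B,f_S)$ are thus generated by their constants. Each is the free algebra on no generators in the variety it generates. If these varieties were equal, the two algebras would be isomorphic. The isomorphism would fix every $c_k$, so it would be the identity.

But $u_S(\{0,1\})$ is the complement of $S$, so $f_S\neq f$. Hence $S$ moves the variety generated by $(B,f)$, and the action is faithful.

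**Normal logics with $n\ge2$ operators.** Put $\Diamond x=\Diamond_1x\vee\dots\vee\Diamond_nx$, and define $\eta_k$ using this operator. Let $d_S=\bigvee_{k\in S}\eta_{k+1}$. Interchange the first two operators on $d_S$:
$$\Diamond_1^Sx=(d_S\wedge\Diamond_2x)\vee(\neg d_S\wedge\Diamond_1x),\qquad
\Diamond_2^Sx=(d_S\wedge\Diamond_1x)\vee(\neg d_S\wedge\Diamond_2x).$$
Leave the other operators unchanged.

The new operators are normal. The operator $\Diamond$ is unchanged, and so are the pairwise disjoint elements $\eta_k$. Thus we again have an action of $\Gamma$.

If $S\ne\varnothing$, take a chain of height greater than $\max S$ with all its edges in the first relation. It validates $\Box_2\bot$, and its transform does not. So this action is also faithful. ∎
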